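\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\PN}{(\mathrm{P}_N)}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\title{A direct transport proof of Gr\"unbaum's inequality\\ in $\RCD(0,N)$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Gr\"unbaum inequality of Brunel, Ohta and Serres, both for $\RCD(0,N)$-spaces with $N\in(1,\infty)$ and for weighted Riemannian manifolds with $N\in(-\infty,-1)\cup\{\infty\}$.
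The part of the measure on one side of a barycenter is transported onto the whole measure, and the positive part of the centered Busemann function is integrated along the way.
One derivative at the initial time then gives the sharp constant, for all parameters at once.
The proof uses no reduction to dimension one, no Brunn--Minkowski or Borell--Brascamp--Lieb inequality, and no localization.
\end{abstract}

\section{Introduction}

\subsection{Background}

Gr\"unbaum \cite{Gr} proved that a hyperplane through the centroid of a convex body in $\R^n$ leaves at least the fraction $(n/(n+1))^n$ of the volume on each side.
Versions for densities with concavity properties can be found in \cite{CN,LV,MSZ}.
Brunel, Ohta and Serres \cite{BOS} carried the inequality over to spaces of nonnegative Ricci curvature that contain a line, with level sets of the Busemann function in place of hyperplanes.

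Their shorter proof starts by splitting the space as $\R\times Y$.
The factor $Y$ satisfies $\RCD(0,N-1)$ and is non-branching by Deng's theorem \cite{De}, so Bacher's Borell--Brascamp--Lieb inequality \cite{Ba} gives a concavity property of the marginal density on $\R$.
A second, one-dimensional Borell--Brascamp--Lieb argument passes this property to the distribution function $R$.
Finally, $R$ is compared with a model function, in several cases.
Their other proof reaches the same one-dimensional problem by localization.

The simplest earlier argument we know is that of Fradelizi, Langharst, Liu, Mar\'in Sola and Tang \cite{FLLMT}, written for $\R^n$.
They obtain the concavity property of $R$ from the Brunn--Minkowski inequality for the measure, and then apply Jensen's inequality to a power of $R$.
This last step can also replace the final comparison in \cite{BOS}.

All of these proofs study the whole family of parallel halfspaces through $R$.
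Here we consider only the halfspace whose mass is to be estimated.
Transport proofs of the Brunn--Minkowski inequality begin with a bound on the density of an interpolating measure.
We observe that Gr\"unbaum's inequality follows directly from that bound, so the later steps can be dropped.

\subsection{Notations and definitions}

We keep the conventions of \cite{BOS}.

\subsubsection{Metric geometry.}

Throughout, $(X,\dist_X)$ is complete and separable, and $\fm$ is a Borel measure that is positive and finite on nonempty bounded open sets.
A \emph{geodesic} $(\eta_\lambda)_{\lambda\in[0,1]}$ is always minimizing and of constant speed.
Convexity and concavity, of sets or of functions, refer to all geodesics.
In particular, a function said to be concave on a set is understood to have a convex set as its domain.
An isometric embedding $\gamma\colon\R\to X$ is a \emph{straight line}, and its \emph{Busemann function} is
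\[
\bb_\gamma(x):=\lim_{t\to\infty}\bigl\{t-\dist_X\bigl(x,\gamma(t)\bigr)\bigr\}.
\]
Let $\mathcal{P}^1(X)$ consist of the Borel probability measures with finite first moment.
A \emph{barycenter} of $\mu\in\mathcal{P}^1(X)$ is a minimizer of
$z\mapsto\int_X\{\dist_X^2(z,x)-\dist_X^2(z_0,x)\}\,\mu(\diff x)$, where the choice of $z_0\in X$ does not matter.

For $a_0,a_1>0$, $\lambda\in[0,1]$ and $r\neq0$, we write
\[
\M_r(a_0,a_1;\lambda):=\bigl((1-\lambda)a_0^r+\lambda a_1^r\bigr)^{1/r},\qquad
\M_0(a_0,a_1;\lambda):=a_0^{1-\lambda}a_1^\lambda .
\]

\subsubsection{Curvature-dimension conditions.}

For $N\in(1,\infty)$, the condition $\CD(0,N)$ expresses the concavity of $\int_X\zeta_\lambda^{-1/N}\diff\nu_\lambda$ along $L^2$-optimal transports $\nu_\lambda=\zeta_\lambda\fm$.
Adding infinitesimal Hilbertianity gives $\RCD(0,N)$; see \cite{St,Gi,EKS}.
We use the pointwise form of this concavity, stated so that it also makes sense for $N<0$ and for $N=\infty$ (with $1/\infty:=0$).

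\begin{itemize}
\item[$\PN$]
For any two probability measures $\nu_0,\nu_1\ll\fm$ with bounded support, there is a probability measure $\Pi$ on geodesics under which $\eta_0$ and $\eta_1$ have laws $\nu_0$ and $\nu_1$, and such that, for each $\lambda\in[0,1]$, the law of $\eta_\lambda$ has the form $\nu_\lambda=\zeta_\lambda\fm$ with
\begin{equation}\label{eq:P}
\frac1{\zeta_\lambda(\eta_\lambda)}\ge
\M_{1/N}\biggl(\frac1{\zeta_0(\eta_0)},\frac1{\zeta_1(\eta_1)};\lambda\biggr)
\qquad\text{for $\Pi$-almost every }\eta.
\end{equation}
\end{itemize}

Every $\RCD(0,N)$-space with $N\in(1,\infty)$ satisfies $\PN$.
This is the case $K=0$ of \cite[Proposition~3.1]{GRS}; the starred and unstarred conditions agree when $K=0$.
It is obtained there by applying the definition to restrictions of the optimal plan.
This needs the essential non-branching property from \cite{RS}, but not the stronger theorem of \cite{De}.

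For an $n$-dimensional Riemannian manifold $(M,g)$ with measure $\fm=\e^{-\psi}\mathrm{vol}_g$, we set
\[
\Ric_\infty(v):=\Ric_g(v)+\mathrm{Hess}\,\psi(v,v),\qquad
\Ric_N(v):=\Ric_\infty(v)-\frac{\langle\nabla\psi,v\rangle^2}{N-n}\quad(N<0).
\]

\subsubsection{Splitting theorems.}

Let $\gamma$ be a straight line in an $\RCD(0,N)$-space with $N\in(1,\infty)$.
Gigli's theorem \cite[Theorem~1.4]{Gi} identifies $X$ with a product $\R\times Y$ in which
\begin{equation}\label{eq:split}
\dist_X^2\bigl((t,y),(t',y')\bigr)=(t-t')^2+\dist_Y^2(y,y'),\qquad \bb_\gamma(t,y)=t.
\end{equation}
The second identity holds because the splitting is constructed from $\bb_\gamma$.
The same conclusion holds for a complete weighted Riemannian manifold with $\Ric_N\ge0$ and $\psi$ bounded above, by \cite[Theorem~1.1]{FLZ} for $N=\infty$ and \cite[Corollary~1.3]{Wy} for $N<0$ (see also Remark~\ref{rm:C2}).
These theorems are also the starting point of \cite{BOS}.
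We need only the metric statement \eqref{eq:split}, and use neither the splitting of $\fm$ nor the curvature of $Y$.

\subsection{Main results}

We prove the following two theorems, which are \cite[Theorems~1.1 and~1.5]{BOS}.
Put
\[
G(\beta):=\biggl(\frac{\beta}{\beta+1}\biggr)^{\beta}\quad(1<|\beta|<\infty),\qquad G(\infty):=\e^{-1}.
\]

\begin{theorem}[Main theorem; $N>1$]\label{th:main}
Let $(X,\dist_X,\fm)$ be an $\RCD(0,N)$-space, $N\in(1,\infty)$, containing a straight line $\gamma$.
Let $\mu=\rho\fm\in\mathcal{P}^1(X)$, where $\rho\colon X\to[0,\infty)$ is measurable, and assume one of the following:
\begin{enumerate}[{\rm (i)}]
\item $\beta\in(N,\infty)$ and $\rho^{1/(\beta-N)}$ is concave on $\{\rho>0\}$;
\item $\beta=\infty$ and $\log\rho\colon X\to\R\cup\{-\infty\}$ is concave;
\item $\beta\in(-\infty,-1)$ and $\rho^{1/(\beta-N)}\colon X\to\R\cup\{\infty\}$ is convex.
\end{enumerate}
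Then every barycenter $x_0$ of $\mu$ satisfies
\begin{equation}\label{eq:main}
\mu\bigl(\{\bb_\gamma\le\bb_\gamma(x_0)\}\bigr)\ge G(\beta),\qquad
\mu\bigl(\{\bb_\gamma\ge\bb_\gamma(x_0)\}\bigr)\ge G(\beta).
\end{equation}
\end{theorem}

\begin{theorem}[Main theorem; $N=\infty$, $N<-1$]\label{th:neg}
Let $(M,g)$ be a complete Riemannian manifold containing a straight line $\gamma$, and let $\fm=\e^{-\psi}\mathrm{vol}_g$ with $\psi\in C^2(M)$ bounded above and $\Ric_N\ge0$.
Let $\mu=\rho\fm\in\mathcal{P}^1(M)$ with $\rho\colon M\to[0,\infty)$, and assume one of the following:
\begin{enumerate}[{\rm (i)}]
\item $N=\beta=\infty$ and $\log\rho\colon M\to\R\cup\{-\infty\}$ is concave;
\item $-\infty<N<\beta<-1$ and $\rho^{1/(\beta-N)}$ is concave on $\{\rho>0\}$.
\end{enumerate}
Then \eqref{eq:main} holds for every barycenter $x_0$ of $\mu$.
\end{theorem}

When $\mu$ is uniform on a convex set and $N$ is finite, letting $\beta\downarrow N$ gives Gr\"unbaum's constant $(N/(N+1))^N$.

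In outline, the proof is as follows.
Put $f=\pm(\bb_\gamma-\bb_\gamma(x_0))$, $f^+=\max\{f,0\}$ and $p=\mu(\{f\ge0\})$.
Along the transport from $p^{-1}\mu|_{\{f\ge0\}}$ to $\mu$, the mean of $f$ decreases linearly to $0$, while $\M_{1/\beta}(p,1;\lambda)\,\nu_\lambda\le\mu$.
Hence
\[
\frac{1-\lambda}{p}\int_X f^+\diff\mu=\int_X f\diff\nu_\lambda
\le\frac{1}{\M_{1/\beta}(p,1;\lambda)}\int_X f^+\diff\mu .
\]
The integrals cancel, and the derivative at $\lambda=0$ gives $p\ge G(\beta)$.

The contribution of this note is the choice of these two endpoints together with the test function $f^+$, which we have not found in the literature.
The other ingredients are known.
Density bounds along optimal transports go back to McCann \cite{Mc} and to \cite{CMS01}.
The use of H\"older's inequality to absorb a weight appears in \cite[Theorem~1.7]{St} and \cite[Lemma~2.2]{BOS}.
Differentiating an interpolation inequality at an endpoint is a familiar device, used for instance in \cite{OV}.

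Section~\ref{sc:prel} contains two elementary lemmas.
Theorems~\ref{th:main} and~\ref{th:neg} are proved in Sections~\ref{sc:pos} and~\ref{sc:neg}, and Section~\ref{sc:outro} raises two questions.

\section{Preliminaries}\label{sc:prel}

\subsection{Properties of Busemann functions}

The splitting enters only through the next lemma.
Its second assertion is \cite[Lemma~4.1]{BOS}, which we reprove.

\begin{lemma}\label{lm:buse}
Assume \eqref{eq:split}.
Then $\bb_\gamma$ is affine along geodesics, and $\bb_\gamma(x_0)=\int_X\bb_\gamma\diff\mu$ for every barycenter $x_0$ of $\mu\in\mathcal{P}^1(X)$.
\end{lemma}

\begin{proof}
In any metric space, the triangle inequality gives
\[
(1-\lambda)\dist^2(z_0,z)+\lambda\dist^2(z,z_1)-\lambda(1-\lambda)\dist^2(z_0,z_1)\ge0.
\]
The left side is additive over the factors of a product, and it vanishes at $(z_0,z,z_1)=(\eta_0,\eta_\lambda,\eta_1)$ for a geodesic $\eta$.
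It therefore vanishes in the factor $\R$, where it equals $(z-(1-\lambda)z_0-\lambda z_1)^2$.
This is the first assertion.

Write $x_0=(t_0,y_0)$ and $\bar t=\int_X\bb_\gamma\diff\mu$.
Comparing $x_0$ with the competitor $(\bar t,y_0)$ gives
\[
0\le\int_X\bigl\{(\bar t-\bb_\gamma)^2-(t_0-\bb_\gamma)^2\bigr\}\diff\mu=-(\bar t-t_0)^2. \qedhere
\]
\end{proof}

\subsection{Power means}

From now on, $(N,\beta)$ is any pair allowed in Theorem~\ref{th:main} or~\ref{th:neg}, and
\[
s:=\frac1\beta\in(-1,1),\qquad q:=\frac1{\beta-N}\qquad(s=q=0\text{ if }\beta=\infty).
\]
In all five cases, the hypothesis on $\rho$ says that every geodesic $\eta$ with endpoints in $\{\rho>0\}$ satisfies
\begin{equation}\label{eq:rho}
\rho(\eta_\lambda)\ge\M_q\bigl(\rho(\eta_0),\rho(\eta_1);\lambda\bigr).
\end{equation}

\begin{lemma}\label{lm:holder}
For $a_0,a_1,c_0,c_1>0$ and $\lambda\in[0,1]$, we have
\[
\M_{1/N}(a_0,a_1;\lambda)\,\M_q(c_0,c_1;\lambda)\ge\M_s(a_0c_0,a_1c_1;\lambda).
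\]
\end{lemma}

\begin{proof}
If $\beta=\infty$, then $\M_{1/N}\ge\M_0$, and $\M_0$ is multiplicative.
Otherwise, regard $a$ and $c$ as functions on $\{0,1\}$ and omit $\lambda$ from the notation.
Since $\M_{-r}(1/u)=1/\M_r(u)$, the claim is H\"older's inequality
$\M_{1/k}(u)\M_{1/l}(v)\ge\M_{1/(k+l)}(uv)$, $k,l>0$, with
\[
(k,l;u,v)=\begin{cases}
(N,\ \beta-N;\ a,\ c)&\text{if }0<N<\beta,\\
(N,\ -\beta;\ a,\ 1/(ac))&\text{if }\beta<0<N,\\
(\beta-N,\ -\beta;\ c,\ 1/(ac))&\text{if }N<\beta<0.
\end{cases}\qedhere
\]
\end{proof}

\section{Gr\"unbaum's inequality for $N\in(1,\infty)$}\label{sc:pos}

The main step involves neither lines nor barycenters, and it holds for all our pairs $(N,\beta)$.

\begin{proposition}\label{pr:key}
Suppose that $(X,\dist_X,\fm)$ satisfies $\PN$, and that $\mu=\rho\fm$ is a probability measure satisfying \eqref{eq:rho}.
If $f\colon X\to\R$ is a concave, $\mu$-integrable Borel function with $\int_Xf\diff\mu=0$, then $\mu(\{f\ge0\})\ge G(\beta)$.
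\end{proposition}

\begin{proof}
Put $H:=\{f\ge0\}$, $p:=\mu(H)$ and $I:=\int_Xf^+\diff\mu$.
If $I=0$, then $f=0$ $\mu$-almost everywhere and $p=1$.
So we assume $I>0$, and hence $p>0$.

Let $B$ be a ball with $\mu(H\cap B)>0$, and set $A_0:=H\cap B$ and $A_1:=B$.
Apply $\PN$ to $\nu_i:=\mu(A_i)^{-1}\mu|_{A_i}$, $i=0,1$, and fix $\lambda\in(0,1)$.
For $\Pi$-almost every $\eta$, we have $\rho(\eta_i)>0$ and $\rho(\eta_i)/\zeta_i(\eta_i)=\mu(A_i)$.
Multiplying \eqref{eq:P} by \eqref{eq:rho} and using Lemma~\ref{lm:holder}, we get
\[
\frac{\rho(\eta_\lambda)}{\zeta_\lambda(\eta_\lambda)}\ge\M_s\bigl(\mu(A_0),\mu(A_1);\lambda\bigr)=:\kappa
\qquad\text{for $\Pi$-almost every }\eta.
\]
Thus $\rho\ge\kappa\zeta_\lambda$ holds $\fm$-almost everywhere on $\{\zeta_\lambda>0\}$, which means that $\mu\ge\kappa\nu_\lambda$.
Since $f^+(\eta_\lambda)\ge f(\eta_\lambda)\ge(1-\lambda)f(\eta_0)+\lambda f(\eta_1)$, it follows that
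\begin{equation}\label{eq:test}
I\ge\kappa\int_Xf^+\diff\nu_\lambda
\ge\kappa\biggl((1-\lambda)\int_Xf\diff\nu_0+\lambda\int_Xf\diff\nu_1\biggr).
\end{equation}

Let the radius of $B$ tend to infinity.
Then $\kappa\to\M_s(p,1;\lambda)$, and the last two integrals tend to $I/p$ and $0$ by dominated convergence.
Dividing by $I$, we obtain
\[
(1-\lambda)\,\M_s(1,1/p;\lambda)\le1\qquad\text{for all }\lambda\in(0,1).
\]
The left side equals $1$ at $\lambda=0$, so its derivative there is nonpositive:
\[
\frac{p^{-s}-1}{s}\le1\quad\text{if }s\ne0,\qquad -\log p\le1\quad\text{if }s=0.
\]
For $s=0$ this is $p\ge\e^{-1}$.
For $s>0$ it reads $p^{-s}\le1+s$, and for $-1<s<0$ it reads $p^{-s}\ge1+s$.
Both give $p\ge(1+s)^{-1/s}=G(\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The space satisfies $\PN$ and \eqref{eq:split}.
By Lemma~\ref{lm:buse}, the two $1$-Lipschitz functions $\pm(\bb_\gamma-\bb_\gamma(x_0))$ are concave and have $\mu$-mean zero.
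Applying Proposition~\ref{pr:key} to each of them gives \eqref{eq:main}.
\end{proof}

\begin{remark}
The extremal example shows why the constant comes out sharp.
Take $\beta\in(1,\infty)$, $\mu=\beta x^{\beta-1}\diff x$ on $[0,1]$, and $f(x)=r-x$ with $r=\beta/(\beta+1)$.
The transport is a dilation, and $\kappa\nu_\lambda$ is exactly the restriction of $\mu$ to $[0,(1-\lambda)r+\lambda]$.
The only loss in \eqref{eq:test} is the integral of $|f|$ over $[r,(1-\lambda)r+\lambda]$.
This is $O(\lambda^2)$, so it does not affect the derivative at $\lambda=0$.
\end{remark}

\section{Gr\"unbaum's inequality for $N\in(-\infty,-1)\cup\{\infty\}$}\label{sc:neg}

It remains to check $\PN$ on weighted manifolds.
This is a known Jacobian estimate (see \cite{CMS06} for $N=\infty$ and \cite{Oh} for $N<0$).
We include the computation to make clear that $\psi\in C^2(M)$ suffices.

\begin{lemma}\label{lm:smooth}
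Let $(M,g,\e^{-\psi}\mathrm{vol}_g)$ be complete, with $\psi\in C^2(M)$ and $\Ric_N\ge0$ for $N=\infty$ or some $N<0$.
Then $\PN$ holds.
\end{lemma}

\begin{proof}
We use the following standard facts about the unweighted manifold; see \cite[Sections~4--6]{CMS01} and \cite[Chapters~11 and~14]{Vi}.
The optimal transport between compactly supported, absolutely continuous probability measures $\nu_0,\nu_1$ moves $\nu_0$-almost every $x$ along a geodesic $\eta_\lambda=T_\lambda(x)$, and each $\nu_\lambda:=T_\lambda\#\nu_0$ is absolutely continuous.
For $\nu_0$-almost every $x$, the Jacobian $J(\lambda)$ of $T_\lambda$ at $x$ is smooth and positive on $[0,1]$, and $a:=(\log J)'$ satisfies
\[
a'\le-\frac{a^2}{n}-\Ric_g(\dot\eta).
\]
Moreover, writing $\nu_\lambda=\zeta_\lambda\fm$, we have for each $\lambda$ the change of variables formula
\[
\zeta_\lambda(\eta_\lambda)\,\e^{-\psi(\eta_\lambda)}J(\lambda)=\zeta_0(x)\,\e^{-\psi(x)}
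\qquad\text{for $\nu_0$-almost every }x.
\]

Let $\Pi$ be the law of $\eta$ under $\nu_0$, and put $h:=\log J-\psi\circ\eta$ and $c:=-(\psi\circ\eta)'$.
By the last formula, $1/\zeta_\lambda(\eta_\lambda)$ is $\e^{h(\lambda)}$ times a factor independent of $\lambda$.
Also $h''\le-a^2/n-\Ric_\infty(\dot\eta)$.
If $N=\infty$, then $h$ is concave, which gives \eqref{eq:P}.
If $N<0$, then
\[
h''+\frac{(h')^2}{N}\le-\frac{a^2}{n}-\frac{c^2}{N-n}+\frac{(a+c)^2}{N}
=-\frac{\bigl((N-n)a-nc\bigr)^2}{nN(N-n)}\le0.
\]
Hence $\e^{h/N}$ is convex, which again gives \eqref{eq:P}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:neg}]
The manifold satisfies \eqref{eq:split}, and it satisfies $\PN$ by Lemma~\ref{lm:smooth}.
By Lemma~\ref{lm:buse}, Proposition~\ref{pr:key} applies to $\pm(\bb_\gamma-\bb_\gamma(x_0))$ and gives \eqref{eq:main}.
\end{proof}

\begin{remark}\label{rm:C2}
The splitting theorem of \cite{Wy} is written for smooth weights, and like \cite{BOS} we use it for $\psi\in C^2(M)$.
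Its proof applies in this case.
The comparison argument giving $|\nabla\bb_\gamma|=1$ and $\Delta\bb_\gamma=\langle\nabla\psi,\nabla\bb_\gamma\rangle$ involves only two derivatives of $\psi$.
Elliptic regularity then gives $\bb_\gamma\in C^2\cap W^{3,2}_{\mathrm{loc}}$, so Bochner's formula holds almost everywhere.
For $N<0$, it yields
\[
0=|\mathrm{Hess}\,\bb_\gamma|^2+\Ric_\infty(\nabla\bb_\gamma)
\ge|\mathrm{Hess}\,\bb_\gamma|^2-\frac{(\Delta\bb_\gamma)^2}{n-N}
\ge\frac{-N}{n-N}\,|\mathrm{Hess}\,\bb_\gamma|^2 .
\]
Thus $\nabla\bb_\gamma$ is parallel, and \eqref{eq:split} follows.
\end{remark}

\section{Further problems}\label{sc:outro}

\begin{enumerate}[(A)]
\item
Property $\PN$, and with it Proposition~\ref{pr:key}, holds in every essentially non-branching $\CD(0,N)$-space with $N\in(1,\infty)$ \cite[Theorem~3.12]{EKS}.
For such spaces, the extension discussed in \cite[Section~7]{BOS} therefore needs only a substitute for Lemma~\ref{lm:buse}.
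Under which assumptions, and for which notion of center, is there one?

\item
We have not treated the rigidity and stability results of \cite{BOS}.
It is pointed out in \cite[Remark~4.4]{BOS} that the available rigidity result for the Brunn--Minkowski inequality concerns $L^2$-optimal transports, whereas needles come from $L^1$-optimal ones.
The transport used above is $L^2$-optimal.
Can one use it to show that equality in Theorem~\ref{th:main}(i) forces the support of $\mu$ to be a cone?
\end{enumerate}

\end{document}
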